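# The homology of finite subset spaces of graphs by inclusion–exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tuffley's theorem on the homology of the finite subset spaces of a graph, including all its assertions about induced maps. The proof orients no cell and computes no boundary. Instead, the substitution $x\mapsto 1-x$ gives a splitting
$$H_q(\exp_kX)\cong H_q(\exp_{k+1}(X,v))\oplus H_q(\exp_k(X,v)),\qquad q\ge1,$$
for every finite pointed polyhedron $(X,v)$.

## 1. Introduction

For a pointed space $(X,v)$, let $\exp_kX$ be the space of nonempty subsets of $X$ with at most $k$ elements, topologised as a quotient of $X^k$. Let $\exp_k(X,v)$ be the subspace of subsets containing $v$. We write
$$E_k=\exp_kX\quad(k\ge1),\qquad B_k=\exp_{k+1}(X,v)\quad(k\ge0).$$
Thus a point of $B_k$ consists of $v$ and at most $k$ other points. There are inclusions
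$$i\colon B_{k-1}\to E_k,\qquad j\colon E_k\to E_{k+1},$$
and a map
$$u\colon E_k\to B_k,\qquad u(S)=S\cup\{v\}.$$
Homology has integer coefficients unless stated otherwise.

Let $\Gamma_n$ be the wedge of $n\ge1$ circles, based at its vertex. The following is the main theorem of [T2]. Since $\exp_k$ is a homotopy functor, it applies to finite connected graphs and punctured surfaces as well.

**Theorem 1** (Tuffley [T2, Theorem 1]). *Let $X=\Gamma_n$ and $k\ge1$.*

*(a) The reduced homology of $B_{k-1}$ vanishes outside degree $k-1$, and that of $E_k$ vanishes outside degrees $k-1$ and $k$. All these groups are free.*

*(b) The maps $i_*\colon H_{k-1}(B_{k-1})\to H_{k-1}(E_k)$ and $u_*\colon H_k(E_k)\to H_k(B_k)$ are isomorphisms.*

*(c) As maps $H_k(E_k)\to H_k(E_{k+1})$, we have $j_*=2(iu)_*$.*

*(d) The common rank of $H_k(E_k)\cong H_k(B_k)\cong H_k(E_{k+1})$ is*
$$
b_k=\sum_{p=1}^k(-1)^{k-p}\binom{n+p-1}{n-1}
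=\begin{cases}
\sum_{p=1}^{\ell}\binom{n+2p-2}{n-2},&k=2\ell,\\[4pt]
n+\sum_{p=1}^{\ell}\binom{n+2p-1}{n-2},&k=2\ell+1.
\end{cases}
$$

Binomial coefficients with lower entry $-1$ are zero.

### Previous proofs

Tuffley builds $E_k$ from two families of oriented cells. He imports their boundaries for the circle from [T1], adjusts the orientations, and derives two signed boundary formulas for $\Gamma_n$. He gives two ways to show that the based chain complex is exact. One decomposes it into cube complexes. The other, which is shorter, quotes a theorem of Handel [H]. In both cases he then uses the boundary formulas to find the cycles and boundaries of $E_k$ and the effect of the three maps.

The route through Handel's theorem [T2, §§2.1, 2.2, 2.4] is the simplest proof I know of in the literature. Later work, such as the connectivity theorem of Mostovoy and Sadykov [MS], takes Tuffley's result as input.

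For a general connected polyhedron, Mostovoy [Mo] recently compared based and unbased spaces using the long exact sequence of $(E_k,B_{k-1})$. He observed that $E_k/B_{k-1}$ and $B_k$ have the same filtration quotients.

### What is new

We replace the cell structure on $E_k$, both boundary formulas, the circle computation behind them, and the analysis of cycles by one statement. Its proof is a few lines of algebra.

**Theorem 2.** *Let $X$ be any finite polyhedron with base vertex $v$. For $k,q\ge1$ there are homomorphisms $r_k\colon H_q(E_k)\to H_q(B_{k-1})$ such that*
$$(u_*,r_k)\colon H_q(E_k)\longrightarrow H_q(B_k)\oplus H_q(B_{k-1})$$
*is an isomorphism, and*
$$r_k\,i_*=\mathrm{id},\qquad r_{k+1}\,j_*+(ui)_*\,r_k=2u_*.\tag{1}$$

Here $ui$ is the inclusion $B_{k-1}\subset B_k$. To my knowledge, Theorem 2 is new. It shows that the two homology degrees and the factor $2$ in Theorem 1 come from identities valid for all polyhedra. It also shows that the connecting maps of the pair $(E_k,B_{k-1})$ studied in [Mo] vanish.

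Section 2 proves Theorem 2. Section 3 treats the based spaces along Tuffley's shorter route, with Handel's argument included, and Section 4 combines the two. No result about finite subset spaces is assumed. Section 5 is a supplement, not needed for Theorem 1, giving a short proof of Tuffley's theorem on the braid group action.

## 2. The splitting

### Pointed sets

Let $(A,v)$ be a pointed set, and put
$$R=\mathbb Z[x:x\in A]\,/\,(x^2-x:x\in A).$$
The squarefree monomials form a basis of $R$. We identify them with the finite subsets of $A$, so that multiplication is union and $1=\emptyset$. Let $R_k$ be the span of the subsets of size at most $k$. Then
$$R_k\text{ has basis }E_k(A)\sqcup\{\emptyset\},\qquad vR_k\text{ has basis }B_k(A).$$
The maps $i$ and $j$ become the inclusions $vR_{k-1}\subset R_k\subset R_{k+1}$, and $u$ becomes multiplication by $v$.

Since $1-x$ is idempotent whenever $x$ is, the substitution
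$$\theta(x)=1-x\qquad(x\in A)$$
defines a ring involution of $R$. It preserves each $R_k$. Comparing terms of top degree gives
$$f-(-1)^k\theta f\in R_{k-1}\qquad\text{for }f\in R_k,\tag{2}$$
and the identity $v(1-v)=0$ gives
$$v\,\theta a=0\qquad\text{for }a\in vR.\tag{3}$$

By (2), we may define
$$r_k\colon R_k\to vR_{k-1},\qquad r_kf=v\bigl(f-(-1)^k\theta f\bigr).$$
From (3) and this definition,
$$r_ka=a\quad(a\in vR_{k-1}),\qquad r_{k+1}f+r_kf=2vf\quad(f\in R_k).\tag{4}$$

**Lemma 3.** *The map $R_k\to vR_k\oplus vR_{k-1}$ given by $f\mapsto(vf,r_kf)$ is bijective.*

*Proof.* If $vf=0$ and $r_kf=0$, then $v\,\theta f=0$. Applying $\theta$ gives $(1-v)f=0$, so $f=0$.

Given $a\in vR_k$ and $b\in vR_{k-1}$, put
$$f=a+(-1)^k\theta(a-b).$$
This lies in $R_k$, by (2) applied to $a\in R_{k+1}$ and because $b\in R_k$. By (3), we have $vf=a$ and $(-1)^kv\,\theta f=a-b$. Hence $r_kf=b$. ∎

A map of pointed sets induces a ring homomorphism that preserves $v$ and the filtration and commutes with $\theta$. So all the maps above are natural in $(A,v)$.

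### From sets to spaces

We use two standard facts about simplicial sets [Ma, Chapter III]:

- Geometric realisation preserves colimits, images, and finite products of finite simplicial sets.
- The homology of $|L|$ is naturally that of the complex $\mathbb Z[L_\bullet]$, whose differential is the alternating sum of the face maps.

*Proof of Theorem 2.* Write $X=|K|$ for a finite pointed simplicial set $K$. Applying $E_k$ and $B_k$ to each pointed set $K_d$ gives simplicial sets whose realisations are $E_k(X)$ and $B_k(X)$.

This model is well known (see [KS, §3]), and the reason is as follows. For a set or a space $A$, one obtains $E_k(A)$ from $A^k$ by identifying $z\circ\alpha$ with $z\circ\beta$, where $z\in A^k$ and $\alpha,\beta$ are self-maps of $\{1,\dots,k\}$ with the same image. So $E_k(A)$ is a colimit of copies of $A^k$, and $B_k(A)$ is the image of $\{v\}\times A^k$ in $E_{k+1}(A)$. Realisation preserves these constructions, together with the maps $i,j,u$.

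The complexes $R_k(K_\bullet)$ and $vR_k(K_\bullet)$ therefore compute the homology of $E_k\sqcup\{\emptyset\}$ and of $B_k$. The isolated point $\emptyset$ has no effect in degrees $q\ge1$. By naturality, $r_k$ commutes with the face maps and so is a chain map. Lemma 3 is now an isomorphism of chain complexes, and (4) gives (1). ∎

Passing from natural algebraic identities to homology in this way follows Dold's treatment of symmetric products [D]. The involution $\theta$ is the classical inclusion–exclusion transform $S\mapsto\sum_{T\subseteq S}(-1)^{|T|}T$.

## 3. The based spaces of a graph

From now on, $X=\Gamma_n$.

**Lemma 4.** *The reduced homology of $B_k$ is concentrated in degree $k$, where it is free of rank $b_k$ (with $b_0=0$).*

*Proof.* We show that $B_k$ is the $k$-skeleton of an acyclic complex, and then count cells.

*Cells.* Since $X$ is compact and metrisable, the topology of $B_k$ is given by the Hausdorff metric. Parametrise each circle by $[0,1]$, and put $\Delta^m=\{0\le t_1\le\dots\le t_m\le1\}$. For nonnegative integers with $m_1+\dots+m_n=k$, map the $k$-ball
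$$\Delta^{m_1}\times\dots\times\Delta^{m_n}$$
to $B_k$ by placing points at the given parameters on the respective circles and adding $v$.

The boundaries of these balls map into $B_{k-1}$, and their interiors together map bijectively onto $B_k\setminus B_{k-1}$. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism, so $B_k$ is obtained from $B_{k-1}$ by attaching these balls. Thus $B=\varinjlim B_k$ is a CW complex with $k$-skeleton $B_k$ and with
$$c_k=\binom{n+k-1}{n-1}$$
cells of dimension $k$. It has one vertex, so it is connected.

*Acyclicity.* This is the idempotence argument of [H]; see also [BD]. Let $f$ represent an element of $\pi_q(B,\{v\})$, where $q\ge1$. Its image lies in some $B_m$. Write $e$ for the constant map at $\{v\}$ and a dot for concatenation. Taking the pointwise union of based homotopies $f\simeq f\cdot e$ and $f\simeq e\cdot f$ in $B_m$ gives, in $B_{2m}$,
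$$f=f\cup f\simeq(f\cdot e)\cup(e\cdot f)=f\cdot f.$$
So $[f]$ is trivial. By the Hurewicz theorem, $B$ is acyclic.

*Counting.* The augmented cellular chain complex $C_*$ of $B$ is therefore exact. Hence the only reduced homology of $B_k$ is the group $Z_k\subset C_k$ of cycles, which is free. We have $Z_0=0$ and exact sequences
$$0\to Z_k\to C_k\to Z_{k-1}\to0\qquad(k\ge1).$$
So the ranks satisfy $b_k=c_k-b_{k-1}$, which gives the first formula in Theorem 1(d). The second follows from $b_0=0$, $b_1=n$ and
$$b_k-b_{k-2}=c_k-c_{k-1}=\binom{n+k-2}{n-2}.\qquad∎$$

For $k\ge1$, the proof also shows that $B_k$ is a $(k-1)$-connected complex of dimension $k$. It is therefore homotopy equivalent to a wedge of $b_k$ spheres of dimension $k$, which is [T2, Theorem 2].

## 4. Proof of Theorem 1

All the spaces are path connected, which settles the assertions in degree $0$. For $q\ge1$, Theorem 2 gives
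$$(u_*,r_k)\colon H_q(E_k)\xrightarrow{\ \cong\ }H_q(B_k)\oplus H_q(B_{k-1}).$$
By Lemma 4, both summands are free, the first vanishes unless $q=k$, and the second vanishes unless $q=k-1$. This proves (a).

For $q=k$, the second summand vanishes, so $u_*$ is an isomorphism and $r_k=0$. For $q=k-1$, the first summand vanishes, so $r_k$ is an isomorphism, and by (1) its inverse is $i_*$. This proves (b), and (d) then follows from Lemma 4.

Finally, on $H_k(E_k)$ we have $r_k=0$, so (1) reads $r_{k+1}j_*=2u_*$. Applying $i_*=r_{k+1}^{-1}$ gives $j_*=2i_*u_*$, which is (c). ∎

## 5. Supplement: the braid group action

The braid group acts by pointed homotopy equivalences on the $n$-punctured disc, based on its boundary, and hence on $\Gamma_n$ up to pointed homotopy. Pure braids act trivially on $H_1(\Gamma_n)$. The following therefore contains Tuffley's nilpotence theorem for the pure braid group [T2, §4.1], with the same bound.

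**Theorem 5.** *Let $n\ge2$, $k\ge1$ and $N=\min(k,n)$. Put $\delta=1$ if $k$ is odd and $\delta=2$ if $k$ is even. The pointed self-equivalences of $\Gamma_n$ that act trivially on $H_1(\Gamma_n)$ induce a nilpotent group of automorphisms of $H_k(E_k)$, of class at most $\lfloor(N-\delta)/2\rfloor$.*

The ring and filtration below are Tuffley's [T2, §§3.2, 4.2], transferred to $B$. Using the differential of this ring removes the need to compute the action of any braid.

*Proof.* Union $B_k\times B_\ell\to B_{k+\ell}$ is cellular. It makes $C=C_*(B;\mathbb Q)$ a graded-commutative differential algebra, on which pointed self-maps of $\Gamma_n$ act by endomorphisms. Let $s_{a,m}$ be the cell with $m$ points on the $a$th open edge, oriented by its ordered coordinates. The products $s_{1,m_1}\cdots s_{n,m_n}$ are the cells of $B$, so they form a basis of $C$.

Put $x_a=s_{a,1}$. The subcomplex belonging to one circle is acyclic by Section 3, so we can choose $y_a=\pm s_{a,2}$ with $\partial y_a=x_a$. We also have
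$$x_a\,s_{a,2\ell}=s_{a,2\ell+1},$$
because the new point can occupy any of $2\ell+1$ gaps, with orientation signs $+,-,\dots,+$.

If $y_a^\ell\neq0$, then it is a nonzero multiple of $s_{a,2\ell}$, and so $\partial(y_a^{\ell+1})=(\ell+1)x_ay_a^\ell\ne0$. By induction, all $y_a^\ell$ and $x_ay_a^\ell$ are nonzero multiples of the corresponding cells. Therefore
$$C=\Lambda(x_1,\dots,x_n)\otimes\mathbb Q[y_1,\dots,y_n],\qquad \partial=\sum_a x_a\frac{\partial}{\partial y_a}.$$
Let $I$ be the ideal $(x_1,\dots,x_n)$. The differential raises the number of $x$-factors by exactly one, and it kills no nonconstant polynomial in the $y_a$. Hence every cycle of positive degree lies in $I$.

Suppose $\varphi$ acts trivially on $H_1(\Gamma_n)$. Since $B_1\cong\Gamma_n$, it fixes each $x_a$. Then $\varphi y_a-y_a$ is a cycle of degree $2$, so it lies in $I\cap C_2\subset I^2$. It follows that
$$(\varphi-1)I^p\subset I^{p+2}\qquad\text{for all }p.$$

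By Theorem 1, $u_*$ embeds $H_k(E_k)$ equivariantly in the space $Z$ of $k$-cycles of $C$. In a monomial of degree $k$, the number of $x$-factors is at most $N$ and has the parity of $k$. So the filtration
$$Z=Z\cap I^{\delta}\supset Z\cap I^{\delta+2}\supset\cdots$$
reaches $0$ within $s=\lfloor(N-\delta)/2\rfloor+1$ steps. Every such $\varphi$ acts trivially on the successive quotients. The group thus acts by block unitriangular matrices with at most $s$ diagonal blocks, and its image is nilpotent of class at most $s-1$. ∎
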